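# The Riemann–Roch Theorem for the Size of a Line Bundle on an Arithmetic Variety

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Riemann–Roch Theorem computes the dimension of a linear system exactly once the higher cohomology vanishes. Van der Geer and Schoof [GS] attached a real number $h^0$ to an Arakelov divisor of a number field by weighting each section with the effectivity of its divisor. For this number, Riemann–Roch is the Poisson summation formula. In their last section they extend the definition to a metrized line bundle $L$ on an arithmetic surface, where the weight of a section becomes a Gaussian in its *Mahler measures*. They propose a test: for sufficiently ample $L$ the higher cohomology should be negligible, and $h^0(L)$ should be close to Faltings' Euler characteristic.

In this paper we carry out this test, and we do so in every dimension. Let $e^{\chi(L)}$ be the integral of the effectivity over the real vector space of sections, divided by the covolume of the lattice of integral sections. For a number field this is the usual $\chi$. We prove that for every ample $L$ there is a $\gamma>0$ such that
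$$h^0(L^k)=\chi(L^k)+O(e^{-k^\gamma}).$$
On a variety of relative dimension $d$ both sides grow like $k^{d+1}$, while their difference tends to zero faster than any power of $k$. So the expected vanishing theorem holds. However, $\chi$ is not Faltings' invariant. On an arithmetic surface over a number field of degree $n$ we find
$$h^0(L^k)=\chi_{\rm Fal}(L^k)+\tfrac n4\,N\log N+O(N\log\log N),$$
where $N$ is the dimension of the space of sections on the generic fibre.

These formulas come from a counting theorem. The number of integral sections of $L^k$ of Mahler measure at most $1$ is asymptotic to the corresponding volume. This gives an asymptotic formula for the number of hypersurfaces of bounded height, and not merely for its logarithm, as the *degree* tends to infinity.

For the $L^2$-norm or the supremum norm, the counting of small sections rests on the work of Gillet–Soulé [GiS] and Zhang [Z]; see also Charles [Ch]. Chern and Vaaler [CV] computed the volume of the unit ball for the classical Mahler measure in one variable and counted its integral points in fixed degree. The difficulty in growing degree is that the Mahler measure is not a norm. Its unit ball is far from convex, Poisson summation gives no positivity, and a tiny perturbation can greatly increase the Mahler measure of a section that is very small on part of the variety. We must show that such sections are rare among the lattice points.

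We use the determinantal description of volumes of balls due to Berman and Boucksom [BB]. The bounds in sections 4 and 5 are analogues, for the Mahler ball, of the large deviation and hole estimates for Gaussian sections in [ZZ] and [SZZ]. The arithmetic input is a Hodge index inequality that follows from a theorem of Yuan [Y].

In section 2 we give the definitions and state the results that we quote. Section 3 collects some facts on potentials. We estimate the volume of the Mahler ball in section 4, and the volume of the set of sections with a hole in section 5. Section 6 applies the Hodge index inequality. The main theorems are proved in section 7. In section 8 we draw the consequences and say what remains open.

## 2. The Size of a Metrized Line Bundle

Let $F$ be a number field of degree $n$. Let $X$ be a normal integral scheme, projective and flat over $O_F$, whose generic fibre is smooth and geometrically connected of dimension $d\ge1$. Every infinite prime $v$ of $F$ gives a compact connected complex manifold $X_v$. We put $n_v=1$ if $v$ is real and $n_v=2$ if $v$ is complex.

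Let $L$ be a line bundle on $X$ with a smooth hermitian metric that is invariant under complex conjugation. We assume that $L$ is *ample* in the sense of [Z]. This means that the underlying line bundle is ample, that the curvature form $\omega$ is positive, and that for large $k$ the group $H^0(X,L^k)$ is generated by sections of supremum norm less than $1$. Its arithmetic self-intersection number $(L^{d+1})$ is then positive. We let $\mu$ be the probability measure on $X_v$ proportional to $\omega^d$.

Throughout, $k$ is sufficiently large. The letters $c$ and $C$ denote positive constants that do not depend on $k$ and may change from line to line.

The group $\Lambda=H^0(X,L^k)$ is a lattice in $V=\Lambda\otimes\mathbf R=\bigoplus_vV_v$. Here $V_v$ is $H^0(X_v,L^k)$ if $v$ is complex, and a real form of this space if $v$ is real. We put $N=\dim H^0(X_v,L^k)$, so that $N$ is of the order $k^d$. The *Mahler measure* of $s\in V_v$ is
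$$M_v(s)=\exp\int_{X_v}\log|s|\,d\mu .$$
Following [GS, §9] we define the *effectivity* of $s\in V$ and the *size* of $L^k$ by
$$e(s)=\exp\Big(-\pi\sum_vn_vM_v(s)^2\Big),\qquad h^0(L^k)=\log\sum_{s\in\Lambda}e(s).$$
At the real primes we have normalized as in [GS, §2], so that the same formula applied to the trivial bundle gives $h^0(O_F)$. We put
$$\chi(L^k)=\log\Big(\frac1{{\rm covol}(\Lambda)}\int_Ve(s)\,ds\Big).$$
We define $\chi_2(L^k)$ in the same way, with the $L^2(\mu)$-norm $\|s\|$ in place of $M_v(s)$. It is minus the logarithm of the covolume of $\Lambda$ for the $L^2$-metric.

We give $V_v$ the Lebesgue measure determined by $\|\cdot\|$ and put
$$K_v=\{s\in V_v:M_v(s)\le1\},\qquad B_v=\{s\in V_v:\|s\|\le1\}.$$
By Jensen's inequality $B_v\subset K_v$. Moreover ${\rm vol}(B_v)\ge C^{-N}(N!)^{-n_v/2}$.

For a smooth real function $\psi$, let $L(\psi)$ be the bundle $L$ with the norm $|\cdot|e^{-\psi}$. Its curvature is $\omega_\psi=\omega+\frac i\pi\partial\bar\partial\psi$. We normalize the Laplacian on $X_v$ so that
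$$\omega_\psi^d=\big(1+\Delta\psi+O(\|\psi\|_{C^2}^2)\big)\,\omega^d$$
for small $\psi$. We use the following known results.

**(A) Hilbert–Samuel** [GiS, Thm. 8]. We have
$$\chi_2(L^k)=\frac{(L^{d+1})}{(d+1)!}\,k^{d+1}+\frac n4N\log N+O(N).$$
This does not require the condition on small sections.

**(B) Volumes.** Let $\widehat{\rm vol}(L')$ be the limit superior of $(d+1)!\,k^{-d-1}\log\#\{s\in H^0(X,L'^k):\sup|s|\le1\}$. It is homogeneous of degree $d+1$, and it equals $(L'^{d+1})$ if $L'$ is ample [Z], [M1]. If $L'$ and $L''$ have positive volume, then by [Y, Thm. B]
$$\widehat{\rm vol}(L'\otimes L'')^{1/(d+1)}\ge\widehat{\rm vol}(L')^{1/(d+1)}+\widehat{\rm vol}(L'')^{1/(d+1)}.$$

**(C) Bergman measures** [DLM, Thm. 1.1], [MM, §4.1]. Let $g_1,\dots,g_N$ be an orthonormal basis of $H^0(X_v,L^k)$ for the form $\int|s|^2e^{-2k\psi}d\mu$. Let $\nu_\psi$ be the probability measure $N^{-1}\sum|g_i|^2e^{-2k\psi}\mu$. There are an integer $p\ge2$ and a $\delta_0>0$ such that, uniformly for $\|\psi\|_{C^p}\le\delta_0$,
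$$\nu_\psi=\big(\omega_\psi^d/\omega^d+O(1/k)\big)\,\mu .$$

**(D) A small fundamental domain** (cf. [Z], [Ch]). There is an $\varepsilon_0\in(0,1)$ such that $\Lambda$ has a measurable fundamental domain $\Omega$ all of whose elements satisfy $\sup|y|\le e^{-3\varepsilon_0k}$.

We recall the reason for (D). The multiplication $H^0(L^a)\otimes H^0(L^b)\to H^0(L^{a+b})$ is onto for $a,b\ge k_0$. Hence $\Lambda$ is generated by products of at least $k/2k_0$ sections from a fixed finite set of sections of norm less than $1$. Every point of $V$ is therefore within $nNe^{-ck}$ of $\Lambda$.

## 3. Potentials

Fix $v$. For $0\ne s\in V_v$ we put
$$U_s=\tfrac1k\log|s|,\qquad u_s=U_s-\tfrac1k\log M_v(s).$$
These functions are $\omega$-plurisubharmonic, and $\int u_s\,d\mu=0$. The $\omega$-plurisubharmonic functions of mean zero form a compact subset of $L^1$ that is bounded in $L^2$ and uniformly bounded from above [GZ, Ch. 8]. So
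$$u_s\le C,\qquad\int u_s^2\,d\mu\le C.\tag1$$
In particular $\sup|s|\le e^{Ck}M_v(s)$, which shows that $h^0$ and $\chi$ are finite.

Let $P_t=e^{t\Delta}$ be the heat semigroup, with kernel $p_t(x,y)$ relative to $\mu$. There is an $A\ge1$ such that the $C^p$-norm of $p_t$ is at most $Ct^{-A}$ for $0<t\le1$. Since $\Delta u_s\ge-1$, the function $P_tu_s+t$ increases with $t$. Therefore
$$u_s\le P_tu_s+t,\qquad\int(P_tu_s+t-u_s)\,d\mu=t,\qquad|\nabla P_tu_s|\le Ct^{-A}.\tag2$$
The same statements hold for $U_s$.

**Lemma 1.** *There is a set $\mathcal W$ of at most $e^{CN}$ continuous functions on $X_v$ with the following property. For every $s\ne0$ there is a $w\in\mathcal W$ with $u_s\le w$ and $\int(w-u_s)\,d\mu\le2(\log k)^2/k$.*

**Proof.** Take $t=(\log k)^2/k$ and expand $P_tu_s$ in orthonormal eigenfunctions of $-\Delta$. By (1) and the Sobolev inequality, the eigenvalues above $C_1k/\log k$ contribute at most $1/k$ in supremum norm, provided that $C_1$ is large. By Weyl's law there remain $J\le C(k/\log k)^d\le CN/\log k$ eigenfunctions. Their coefficients are bounded, and their supremum norms are at most $k^C$.

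Rounding the coefficients to multiples of a suitable negative power of $k$ changes the sum by at most $1/k$. It leaves at most $k^{CJ}\le e^{CN}$ possibilities. We take for $w$ the rounded sum plus $t+2/k$. The lemma now follows from (2).

## 4. The Volume of the Mahler Ball

The Mahler measure is an average of $\log|s|$. We sample this average at $N$ random points and use the values of $s$ at these points as coordinates on $V_v$.

**Proposition 1.** *Let $\|\psi\|_{C^p}\le\delta_0$ and $b\in\mathbf R$. The set $S$ of non-zero $s\in K_v$ with $\int u_s\,d\nu_\psi\le-b$ satisfies*
$$\frac{{\rm vol}(S)}{{\rm vol}(B_v)}\le\big(C\log^2k\big)^N\exp\Big(-n_vkN\Big(b+\int\psi\,d(\nu_\psi-\nu_0)\Big)\Big).$$

**Proof.** Let $f_1,\dots,f_N$ be an orthonormal basis of $V_v$, over $\mathbf R$ or $\mathbf C$ as appropriate. In both cases it is an orthonormal basis of $H^0(X_v,L^k)$. For $x=(x_1,\dots,x_N)\in X_v^N$ put $D(x)=|\det(f_i(x_j))|$ and $\Psi(x)=\sum_j\psi(x_j)$. Put
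$$Z=\frac1{N!}\int D^2e^{-2k\Psi}\,d\mu^N .$$
Let $\mathbf E$ denote expectation for the probability measure $D^2e^{-2k\Psi}\mu^N/(N!\,Z)$. Changing to the basis $g_i$ of (C) and expanding the determinant, one sees that every $x_j$ has law $\nu_\psi$. For $\psi=0$ we have $Z=1$. Jensen's inequality for that measure gives, for general $\psi$,
$$Z\ge\exp\Big(-2kN\int\psi\,d\nu_0\Big).$$
We also have $\mathbf E\,(e^{k\Psi}/D)^2\le1/(N!\,Z)$. Using Cauchy–Schwarz when $n_v=1$, we obtain
$$\mathbf E\,(e^{k\Psi}/D)^{n_v}\le(N!)^{-n_v/2}\exp\Big(n_vkN\int\psi\,d\nu_0\Big).\tag3$$

Fix $w\in\mathcal W$ and put $\lambda=1/\log^2k$. Define
$$G(s,x)=\prod_{j=1}^N\Big(|s(x_j)|^{\lambda-1}e^{-\lambda kw(x_j)}e^{k\psi(x_j)}\Big)^{n_v}$$
if $|s(x_j)|\le e^{kw(x_j)}$ for all $j$, and $G(s,x)=0$ otherwise. We claim that whenever $D(x)\neq0$,
$$\int_{V_v}G(s,x)\,ds\le(4/\lambda)^N\big(e^{k\Psi(x)}/D(x)\big)^{n_v}.\tag4$$
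To see this, identify the fibres of $L^k$ at the $x_j$ isometrically with $\mathbf C$. If $v$ is complex, take the $s(x_j)$ as coordinates. The Jacobian is $D^2$, and $\int_{|y|\le R}|y|^{2\lambda-2}R^{-2\lambda}\,dy=\pi/\lambda$.

If $v$ is real, expand the determinant by multilinearity. This shows that we can choose $l_j(s)$ equal to the real or the imaginary part of $s(x_j)$ in such a way that $|\det(l_j(f_i))|\ge2^{-N}D$. We have $|l_j(s)|\le|s(x_j)|$ and $\lambda<1$, so $G$ can only increase when $s(x_j)$ is replaced by $l_j(s)$. Since $\int_{-R}^R|y|^{\lambda-1}R^{-\lambda}\,dy=2/\lambda$, we get (4) in this case too.

Let $S_w$ be the set of $s\in S$ for which $w$ has the properties of Lemma 1. For $s\in S_w$ we have $\log|s|\le ku_s\le kw$. Hence
$$\log G(s,x)\ge n_vk\sum_j\big(\psi-u_s-\lambda(w-u_s)\big)(x_j).$$
By (C) we have $\nu_\psi\le C\mu$, so that $\lambda k\int(w-u_s)\,d\nu_\psi\le C$. Jensen's inequality now gives
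$$\mathbf E\,G(s,x)\ge\exp\Big(n_vkN\Big(b+\int\psi\,d\nu_\psi\Big)-CN\Big).$$
We integrate this over $S_w$ and compare with (3) and (4). Summing over the at most $e^{CN}$ functions $w$ proves the Proposition.

**Corollary 1.** *We have ${\rm vol}(B_v)\le{\rm vol}(K_v)\le(C\log^2k)^N\,{\rm vol}(B_v)$, and*
$$0\le\chi(L^k)-\chi_2(L^k)\le CN\log\log k .$$

**Proof.** By (C) and (1) we have $\int u_s\,d\nu_0\le C/k$ for every $s$. So we can apply Proposition 1 with $\psi=0$ and $b=-C/k$. Both $M_v$ and $\|\cdot\|$ are homogeneous of degree $1$. Therefore $\chi-\chi_2=\sum_v\log\big({\rm vol}(K_v)/{\rm vol}(B_v)\big)$, which gives the second statement.

By varying $\psi$ we see that most sections in $K_v$ have a small potential. Put $\beta=2A+2$.

**Proposition 2.** *For $k^{-1/(2\beta)}\le a\le1$ we have*
$${\rm vol}\{s\in K_v:\sup u_s\ge a\}\le\exp(-c\,a^\beta kN)\,{\rm vol}(B_v).$$

**Proof.** Put $t=a/2$. If $\sup u_s\ge a$, then $P_tu_s\ge a/2$ at some point, by (2). By the gradient bound, $P_tu_s(x)\ge a/4$ for some $x$ in a set of at most $Ca^{-C}$ points that does not depend on $s$.

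Fix such an $x$. Let $\xi$ be the solution of mean zero of $\Delta\xi=1-p_t(x,\cdot)$. By elliptic regularity $\|\xi\|_{C^p}\le Ca^{-A}$. Take $\psi=\tau\xi$ with $\tau=c_1a^{2A+1}$, where $c_1$ is a small constant. By (C) and (1),
$$\int u_s\,d\nu_\psi=-\tau P_tu_s(x)+O(\tau^2a^{-2A}+1/k),$$
$$\int\psi\,d(\nu_\psi-\nu_0)=O(\tau^2a^{-2A}+1/k).$$
We have $\tau a=c_1a^\beta$, $\ \tau^2a^{-2A}=c_1^2a^\beta$ and $a^\beta\ge k^{-1/2}$. So for $c_1$ small, the sections in $K_v$ with $P_tu_s(x)\ge a/4$ lie in a set $S$ as in Proposition 1 with
$$b+\int\psi\,d(\nu_\psi-\nu_0)\ge c_1a^\beta/8 .$$
The factor $(C\log^2k)^N$ and the number of points $x$ are absorbed, because $a^\beta k\ge\sqrt k$. This proves the Proposition.

## 5. Sections with a Hole

We fix $\varepsilon\in(0,1)$, and in this section the constants may depend on $\varepsilon$. We write $B(x,r)$ for a geodesic ball in $X_v$.

**Lemma 2.** *There is an $r_0>0$ such that for all $x\in X_v$ and $e^{-\sqrt k}\le r\le r_0$,*
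$${\rm vol}\{s\in B_v:\ |s|\le e^{-\varepsilon k}\text{ on }B(x,r)\}\le2^N\exp\Big(-\frac{c\,kN}{\log^d(1/r)}\Big){\rm vol}(B_v).$$

**Proof.** Consider the hermitian form $Q(s)=\int_{B(x,r)}|s|^2d\mu$ on $H^0(X_v,L^k)$. We show that it has many eigenvalues that are not too small.

For large $q$, the Bergman density of $L^q$ lies between $1$ and $Cq^d$, by (C). So for a fixed large $q$ and every point of $X_v$ there is a section $\sigma_0$ of $L^q$ with $\sup|\sigma_0|\le1$ and $|\sigma_0|\ge e^{-\varepsilon q/8}$ near that point. We may assume that $L^{q'}$ is very ample on $X_v$ for all $q'\ge q$. Write $k=ql+q'$ with $q\le q'<2q$.

Take such a $\sigma_0$ for the point $x$. Choose sections $\sigma_1,\dots,\sigma_d$ of $L^q$ such that the $z_i=\sigma_i/\sigma_0$ are coordinates centred at $x$, and a section $\sigma'$ of $L^{q'}$ that does not vanish at $x$. By compactness all this can be done with bounds that are uniform in $x$.

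Let $j\le l$ and let $f$ be a polynomial of degree at most $j$, whose coefficient vector has Euclidean length $1$. Then $s=\sigma'\sigma_0^lf(z)$ is a global section of $L^k$, and $\|s\|^2\le C^{j+1}$. The ball $B(x,r)$ contains a coordinate polydisc of radius $cr$, on which the monomials are orthogonal for Lebesgue measure. Hence, for $r\le r_0$,
$$Q(s)\ge e^{-\varepsilon k/4}\,r^{C_2(j+1)}\,\|s\|^2 .$$
Take $j+1=\lfloor\varepsilon k/(2C_2\log(1/r))\rfloor$. This is at most $l$ if $r_0$ is small. We conclude that $Q$ has at least $\binom{j+d}d\ge cN/\log^d(1/r)$ eigenvalues that are $\ge e^{-\varepsilon k}$.

If $v$ is real, the hermitian extension of the restriction of $Q$ to $V_v$ is $\frac12(Q(s)+Q(\bar s))\ge\frac12Q(s)$. So in both cases the restriction of $Q$ to $V_v$ has at least that many eigenvalues $\ge\frac12e^{-\varepsilon k}$.

The set in the lemma lies in the ellipsoid $\|s\|^2+e^{2\varepsilon k}Q(s)\le2$. Its volume is at most $2^N\det(1+e^{2\varepsilon k}Q|_{V_v})^{-n_v/2}\,{\rm vol}(B_v)$, and the lemma follows.

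Put $\gamma_0=1/(4d\beta)$.

**Proposition 3.** *For $\exp(-k^{\gamma_0})\le m\le1/3$ we have*
$${\rm vol}\big\{s\in K_v:\ \mu\{|s|\le e^{-\varepsilon k}\}\ge m\big\}\le\exp\Big(-\frac{c\,kN}{\log^{d\beta}(1/m)}\Big){\rm vol}(K_v).$$

**Proof.** Let $s\neq0$ be in this set and put $t=\varepsilon m/4$. The function $w=P_tU_s+t$ satisfies $w\ge U_s$ and $\int(w-U_s)\,d\mu=t$. Since $U_s\le-\varepsilon$ on a set of measure at least $m$, there is a point where $w\le-3\varepsilon/4$.

By the gradient bound in (2) we have $w\le-\varepsilon/2$ on a ball of radius $2r$, where $r=cm^A$. So $|s|\le e^{-\varepsilon k/2}$ on $B(x,r)$ for some $x$ in a fixed set of at most $Cr^{-2d}$ points.

Let $0<a\le1$. If $\sup u_s<a$, then $e^{-ak}s\in B_v$. By Lemma 2, applied with $\varepsilon/2$, these sections fill a volume of at most
$$Cr^{-2d}\,2^N\exp\Big(2akN-\frac{c_3kN}{\log^d(1/m)}\Big){\rm vol}(B_v),$$
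where we may assume $c_3\le1$. We take $a=c_3/(4\log^d(1/m))$. Then $a\ge k^{-1/(2\beta)}$, and Proposition 2 applies to the sections with $\sup u_s\ge a$. Since $\log^{d\beta}(1/m)\le k^{1/4}$, the factors in front of the exponentials are absorbed. This proves the Proposition.

The important feature of this bound is that it depends only logarithmically on $m$.

## 6. The Hodge Index Inequality

Volume estimates cannot control lattice points whose potential is far from zero, because there the Mahler ball is thinner than the mesh of $\Lambda$. For these points we use that $\mu$ is the curvature measure of $L$. In this section functions are defined on all of $X(\mathbf C)$ and are invariant under complex conjugation.

By the proof of (D), the bundle $L(\psi)$ is ample when $\psi$ is small in $C^2$. We write $I(\psi)=(L(\psi)^{d+1})$. The derivative of $I$ at $\psi$ in the direction $\xi$ is $(d+1)\int\xi\,\omega_\psi^d$.

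**Lemma 3.** *Let $\varphi$ and $\psi$ be smooth and let $L(\psi)$ be ample. Then*
$$\widehat{\rm vol}(L(\varphi))\le I(\psi)\,\max\Big(0,\ 1+\frac1{I(\psi)}\int_{X(\mathbf C)}(\varphi-\psi)\,\omega_\psi^d\Big)^{d+1}.$$

**Proof.** We may assume that the left side is positive. Put $f(\theta)=\widehat{\rm vol}\big(L(\psi+\theta(\varphi-\psi))\big)^{1/(d+1)}$. By (B) we have $f(\theta)\ge(1-\theta)f(0)+\theta f(1)$ for rational $\theta\in[0,1]$. For small $\theta$ the bundle is ample, so that $f(\theta)=I(\psi+\theta(\varphi-\psi))^{1/(d+1)}$. Letting $\theta$ tend to $0$ gives $f(1)\le f(0)+f'(0)$, which is the assertion.

For a vector $T=(T_v)$ of positive real numbers we put $K(T)=\prod_vT_vK_v$ and
$$\mathcal N(T)=\#\big(\Lambda\cap K(T)\big),\qquad\mathcal V(T)=\frac{{\rm vol}(K(T))}{{\rm covol}(\Lambda)}=\mathcal V(1)\prod_vT_v^{\,n_vN}.$$
We call $T$ *moderate* if $|\log T_v|\le\sqrt k$ for all $v$. For moderate $T$, Corollary 1 and (A) give
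$$\log\mathcal V(T)=\frac{(L^{d+1})}{(d+1)!}\,k^{d+1}+O(N\sqrt k).\tag5$$

**Proposition 4.** *Let $\eta>0$. There is a $c>0$ such that, for all moderate $T$, at most $\exp(-ck^{d+1})\,\mathcal V(T)$ non-zero points $s\in\Lambda\cap K(T)$ satisfy $\max_v\int_{X_v}|U_s|\,d\mu\ge\eta$.*

**Proof.** Let $\mathcal U$ be the set of invariant $\omega$-plurisubharmonic functions $U$ such that
$$-\eta\le\int_{X_v}U\,d\mu\le0\quad\text{for all }v,\qquad\max_v\int_{X_v}|U|\,d\mu\ge\eta/2 .$$
It is compact in $L^1$. For $s$ as in the statement, take $U_s-k^{-1/2}$. On every component where its mean is less than $-\eta$, add a constant that raises the mean to $-\eta$. This gives a function $U\in\mathcal U$ with $U_s\le U+k^{-1/2}$.

Fix $U_0\in\mathcal U$. We claim that for a suitable $\psi$ the right side of Lemma 3, evaluated at $\varphi=U_0$, is strictly smaller than $I(0)$. If $U_0$ is locally constant, then $\int U_0\,\omega^d<0$ and we take $\psi=0$.

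Otherwise $\Delta U_0\ne0$. So there is a smooth invariant $\xi$, of mean zero on every component, with $\int U_0\,\Delta\xi\,\omega^d<0$. For $\psi=\tau\xi$ we have
$$I(\psi)=I(0)+O(\tau^2),\qquad\int(U_0-\psi)\,\omega_\psi^d\le-c\tau+O(\tau^2).$$
A small $\tau>0$ proves the claim.

As $t\to0$, the smooth function $\varphi=P_tU_0+3t$ tends to $U_0$ in $L^1$. By Lemma 3 we can therefore fix $t$ such that $\widehat{\rm vol}(L(\varphi))<(L^{d+1})$. Suppose that the function $U$ attached to $s$ lies in a sufficiently small $L^1$-neighbourhood of $U_0$. Then $U\le P_tU+t\le\varphi-t$ by (2). Hence $U_s\le\varphi$ for large $k$. In other words, $s$ has supremum norm at most $1$ as a section of $L(\varphi)^k$.

Finitely many such neighbourhoods cover $\mathcal U$. The Proposition now follows from the definition of $\widehat{\rm vol}$ and from (5).

## 7. The Riemann–Roch Theorem

**Theorem 1.** *Let $L$ be ample. There is a $\gamma>0$ such that, uniformly for moderate $T$,*
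$$\mathcal N(T)=\big(1+O(e^{-k^\gamma})\big)\,\mathcal V(T).$$

**Proof.** Let $\varepsilon=\varepsilon_0$ and $\Omega$ be as in (D). For $s\in V$ with non-zero components put $m(s)=\max_v\mu\{x\in X_v:u_s(x)\le-\varepsilon\}$. Put $m_0=\exp(-k^{\gamma_0})$.

We first estimate the effect of a small perturbation. Suppose that $M_v(s)\ge e^{-\varepsilon k}$ and $y\in\Omega$. Then
$$|s\pm y|\le|s|\big(1+e^{-k(u_s+2\varepsilon)}\big)\qquad\text{on }X_v .$$
The logarithm of the last factor is at most $e^{-\varepsilon k}$ where $u_s>-\varepsilon$, and at most $1+k|u_s|$ elsewhere. By (1) and Cauchy–Schwarz there is a constant $C_4$ such that
$$M_v(s\pm y)\le e^{\delta(m)}M_v(s)\quad\text{whenever }m\ge\max(m(s),m_0),\qquad\text{where }\delta(m)=C_4k\sqrt m .\tag6$$
Note that $\mathcal V(e^\delta T)=e^{nN\delta}\mathcal V(T)$, and that $nN\delta(m_0)=O(e^{-k^\gamma})$ for $\gamma=\gamma_0/2$.

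*The lower bound.* Put $T'=e^{-\delta(m_0)}T$. Let $S$ be the set of $s\in K(T')$ with $M_v(s)\ge T'_v/2$ for all $v$ and with $m(s)\le m_0$. By homogeneity, the first condition removes a fraction of at most $n2^{-N}$ of the volume of $K(T')$. Since $u_s\le-\varepsilon$ implies $|s|\le e^{-\varepsilon k}T_v'$, Proposition 3 shows that the second condition removes a fraction of at most $\exp(-cNk^{3/4})$.

Write $s\in S$ as $s=s_0+y$ with $s_0\in\Lambda$ and $y\in\Omega$. By (6) we have $s_0\in K(T)$. So $S$ is covered by $\mathcal N(T)$ translates of $\Omega$, and
$$\mathcal N(T)\ge\frac{{\rm vol}(S)}{{\rm covol}(\Lambda)}\ge\big(1-O(e^{-k^\gamma})\big)\mathcal V(T).$$

*The upper bound.* Let $\eta\le\varepsilon/6$ be a small constant, to be chosen below. By Proposition 4 and (5) we need only count the non-zero $s\in\Lambda\cap K(T)$ with $\int_{X_v}|U_s|\,d\mu<\eta$ for all $v$. Such a point satisfies $M_v(s)\ge e^{-\varepsilon k}$ and $m(s)\le2\eta/\varepsilon$.

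If $m(s)\le m_0$, then $s+\Omega\subset K(e^{\delta(m_0)}T)$ by (6). The sets $s+\Omega$ are disjoint. So there are at most $(1+O(e^{-k^\gamma}))\mathcal V(T)$ such points.

Every other point satisfies $m<m(s)\le2m$ for one of at most $k$ numbers $m=2^im_0\le2\eta/\varepsilon$. Fix $m$ and put $T''=e^{\delta(2m)}T$. By (6) we have $s+\Omega\subset K(T'')$. Moreover, for some $v$ there is a subset of $X_v$ of measure at least $m$ on which
$$|s+y|\le2e^{-\varepsilon k}T_v\le e^{-\varepsilon k/2}\,T''_v\qquad\text{for all }y\in\Omega .$$
By Proposition 3, applied with $\varepsilon/2$, the number of these points is at most
$$n\exp\Big(kN\Big(C\sqrt m-\frac c{\log^{d\beta}(1/m)}\Big)\Big)\,\mathcal V(T).$$
The constants here do not depend on $\eta$. We choose $\eta$ so small that $C\sqrt m\le\frac12c/\log^{d\beta}(1/m)$ for all $m\le2\eta/\varepsilon$. Since $m\ge m_0$, the bound is then at most $\exp(-cNk^{3/4})\,\mathcal V(T)$. Summing over $m$ proves the Theorem.

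**Theorem 2.** (Riemann–Roch) *Let $L$ be ample. There is a $\gamma>0$ such that*
$$h^0(L^k)=\chi(L^k)+O(e^{-k^\gamma}).$$
*Moreover*
$$h^0(L^k)=\frac{(L^{d+1})}{(d+1)!}\,k^{d+1}+\frac n4N\log N+O(N\log\log N).$$

**Proof.** Let the $T_v$ be independent positive random variables with ${\rm Prob}(T_v\ge x)=e^{-\pi n_vx^2}$. Then $e(s)$ is the probability that $s\in K(T)$. Therefore
$$e^{h^0(L^k)}=\mathbf E\,\mathcal N(T),\qquad e^{\chi(L^k)}=\mathbf E\,\mathcal V(T).$$
For large $k$ we have $\mathbf E\,T_v^{n_vN}\ge1$, and hence $e^{\chi(L^k)}\ge\mathcal V(1)\ge1$. Theorem 1 compares the contributions of the moderate $T$. We show that the other values of $T$ are negligible in both expectations.

Suppose that $R=\max_vT_v$ exceeds $e^{\sqrt k}$. By (1), all elements of $K(T)+\Omega$ have supremum norm at most $e^{Ck}R$. So by (5) both $\mathcal N(T)$ and $\mathcal V(T)$ are at most $(e^{Ck}R)^{nN}$. Since $R$ has Gaussian tails, these $T$ contribute at most $\exp(-e^{\sqrt k})$.

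Suppose next that $R\le e^{\sqrt k}$ and that $T_v<e^{-\sqrt k}$ for some $v$. The vector $T^+$ with entries $\max(T_v,e^{-\sqrt k})$ is moderate. By monotonicity and Theorem 1, both $\mathcal N(T)$ and $\mathcal V(T)$ are at most $2\mathcal V(T^+)$. By independence these $T$ contribute at most $Ce^{-N\sqrt k}e^{\chi(L^k)}$.

This proves the first formula. The second follows from the first, together with Corollary 1 and (A).

## 8. Some Consequences and Remarks

We return to the setting of [GS, §9]. Let $X$ be a regular semi-stable arithmetic surface of genus $g\ge1$. Let $L$ be an ample line bundle whose metrics are admissible, so that $\mu$ is the Arakelov measure. Let $\chi_{\rm Fal}$ be the Euler characteristic defined in [F].

**Corollary 2.** *With $N=k\deg(L)+1-g$ we have*
$$h^0(L^k)-\chi_{\rm Fal}(L^k)=\frac n4N\log N+O(N\log\log N).$$

**Proof.** Faltings' Riemann–Roch Theorem [F] gives $\chi_{\rm Fal}(L^k)=\frac12k^2(L^2)+O(k)$. We subtract this from the second formula of Theorem 2.

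So the quotient $h^0/\chi_{\rm Fal}$ tends to $1$, but the difference tends to infinity. The size does satisfy a vanishing theorem, and the Euler characteristic that belongs to it is $\chi$.

Next let $F=\mathbf Q$, let $d$ be arbitrary, and put $\ell=\int_{X(\mathbf C)}\omega^d$. By [BGS, §3.2], the height with respect to $L$ of the divisor of a section $s\ne0$ of $L^k$ is $k(L^{d+1})+\ell\log M(s)$. Two sections have the same divisor exactly when they agree up to sign.

**Corollary 3.** *Let $L$ be ample and fix $a\ge0$. The number of effective Cartier divisors on $X$ in the linear system of $L^k$ of height at most $k\big((L^{d+1})+a\ell\big)$ is*
$$\big(\tfrac12+O(e^{-k^\gamma})\big)\,e^{akN}\,\mathcal V(1)$$
*for some $\gamma>0$.*

**Proof.** Apply Theorem 1 with $T=1$ to the ample bundle $L(a)$.

**Example.** Let $X=\mathbf P^d$ over $\mathbf Z$, and let $L$ be $\mathcal O(1)$ with the Fubini–Study norm multiplied by $e^{-a}$. The monomials show that $L$ is ample for every $a>0$. So the number of integral forms $f$ of degree $k$ in $d+1$ variables for which the mean of $\log|f|$ over the unit sphere of $\mathbf C^{d+1}$ is at most $ak$ is asymptotic to the volume of the corresponding set of real forms.

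For every $a<0$ the first formula of Theorem 2 fails. Indeed, the monomials are orthogonal, and now a positive proportion of them have $L^2$-norm at least $e^{ck}$. Let $\Lambda'$ be the lattice spanned by the other monomials. Since $M(s)\le\|s\|$, Poisson summation on $\Lambda'$ gives
$$h^0(L^k)\ge-\log{\rm covol}(\Lambda')\ge\chi_2(L^k)+ck^{d+1}.$$
Corollary 1 uses only the positivity of $\omega$. Hence $h^0(L^k)-\chi(L^k)\ge ck^{d+1}$. In this family, therefore, Riemann–Roch starts to hold exactly at the boundary of the ample range.

**Remark.** Van der Geer and Schoof expected the higher cohomology to be exponentially small. Our error term $e^{-k^\gamma}$ is weaker than $e^{-ck}$, and we do not know whether the latter holds. We have not constructed higher cohomology groups; Theorem 2 bounds the quantity $h^0-\chi$ that they would have to account for. We also expect, but have not proved, that the factor $\log\log N$ in Corollary 2 can be omitted.
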